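\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dec}{dec}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\EoL}{\textup{\textsc{EoL}}}

\title{A Short Proof of the Communication Lower Bound for\\
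Approximate Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary reduction from set disjointness which proves the theorem
of G\"o\"os and Rubinstein: for an absolute constant $\epsilon>0$, finding an
$\epsilon$-approximate Nash equilibrium of an $N^a\times N^b$ game takes
$N^{a+b-o(1)}$ bits of randomized communication.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

Why must two players exchange almost a whole payoff matrix to reach an
approximate equilibrium? The setting is as follows.
\begin{itemize}[itemsep=0pt]
\item \textbf{Input:} Alice and Bob each know only their own payoff matrix.
The entries are $O(1)$-bit numbers in $[0,1]$.
\item \textbf{Output:} After running a public-coin protocol, each player names
a mixed strategy of their own. With probability at least $2/3$, the two
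strategies must form an $\epsilon$-approximate Nash equilibrium
(Section~\ref{sec:def}).
\end{itemize}
G\"o\"os and Rubinstein~\cite{GR} showed that sending an entire matrix is
nearly optimal. We give a short proof of their theorem, for all aspect ratios
and with an explicit error term.

\begin{theorem}\label{thm:main}
There is an $\epsilon>0$ with the following property. For all constants
$a,b>0$, every randomized protocol that finds an $\epsilon$-approximate Nash
equilibrium in $N^a\times N^b$ games communicates at least
$N^{a+b}/2^{O(\sqrt{\log N})}=N^{a+b-o(1)}$ bits.
\end{theorem}

The only result we import is the lower bound for set disjointness.

\begin{fact}[\cite{KS,Raz}]\label{fact:disj}
If Alice and Bob each hold a subset of $[m]$, then a public-coin protocol that
decides with error at most $1/3$ whether the subsets intersect needs
$\Omega(m)$ bits.
\end{fact}

\subsection{Background}

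The first polynomial lower bound for constant $\epsilon$ is due to Babichenko
and Rubinstein~\cite{BR}. They start from a query lower bound for the
\textsc{End-of-Line} problem, lift it to communication, embed the lines in a
Brouwer function, and turn that function into a game. To reach the optimal
exponent, \cite{GR} make this chain nearly lossless. They bound the critical
block sensitivity of \textsc{End-of-Line} on a bounded-degree graph and apply
the lifting theorem of~\cite{HN,GP}. They then show that the high-dimensional
Brouwer function of~\cite{HPV,Rub} can be evaluated from a $k$-wise
independent sample of coordinates, and analyze a game in which one point is
scattered over many actions.

We also pass through \textsc{End-of-Line} and a fixed point problem, but each
step is much lighter. One symmetry argument replaces the query bound, the
degree reduction and the lifting theorem. The Brouwer function is a single
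formula, on vectors with at most two nonzero entries. There are so few such
vectors that a player's entire share of the point fits in one action, so we
need no sampling of coordinates and no concentration bounds.

\subsection{Related work}

\paragraph{Earlier simplifications.}
Ganor, Karthik and P\'alv\"olgyi~\cite{GKP} gave a more modular proof of the
$N^{\Omega(1)}$ bound of~\cite{BR}. It still uses lifting and the Euclidean
embedding, and it loses a polynomial factor. They asked for a more direct
proof, ideally without a lifting theorem; the present proof is of that kind.
For inverse-polynomial $\epsilon$, Ganor and Karthik~\cite{GK} gave a direct
reduction from disjointness.

\paragraph{Borrowed ideas.}
From~\cite{GR} we take random routing in a butterfly with parallel lanes, the
splitting of a vertex name between the players, and the use of Alth\"ofer's
hide-and-seek game~\cite{Alt} to make a player show a random piece of a
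codeword. Hiding a planted solution among those created by a disjointness
instance goes back to Raz and Wigderson~\cite{RW92}. Surrounding a forward
flow by a backward flow is the idea of Hirsch, Papadimitriou and
Vavasis~\cite{HPV}. Our two-party fixed point problem is the ``concatenation''
problem of~\cite{GKP} on a different domain. Imitation games come from McLennan
and Tourky~\cite{MT}; see~\cite{RW16,BR} for their use in communication
complexity. Lemma~\ref{lem:mid} is modeled on the midpoint inequality that
makes barycenters unique in spaces of nonpositive curvature~\cite{Stu}.

\subsection{Definition of \texorpdfstring{$\epsilon$}{eps}-Nash}\label{sec:def}

Let Alice and Bob draw their actions independently from distributions $\calA$
and $\calB$. The pair $(\calA,\calB)$ is an \emph{$\epsilon$-approximate Nash
equilibrium} ($\epsilon$-ANE) if no player gains more than $\epsilon$ in
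expected payoff by switching to another distribution while the opponent's
stays fixed.

\section{Technical Overview}

The proof has three steps: from disjointness to \textsc{End-of-Line}, then to
a fixed point problem, and then to a game. This section defines the two
intermediate problems.

\subsection{Step 1: Lower bound for End-of-Line}

Let $n$ be large and let $e_1,\dots,e_n$ be the standard basis of $\F_2^n$. For
a finite set $\Sigma$ and an $\F_2$-linear map $\varphi$ defined on $\F_2^n$,
the \emph{butterfly} $B(\Sigma,\varphi)$ is the digraph with vertices
\[
(j,c,p)\in\Z_n\times\Sigma\times\im\varphi
\qquad\text{(\emph{layer}, \emph{tag}, \emph{address})}
\]
that has, for $1\le j\le n$, an edge $(j-1,c,p)\to(j,c',p')$ whenever
$p+p'\in\{0,\varphi(e_j)\}$. Two vertices are \emph{adjacent} if an edge joins
them in either direction. Because of the layers, a butterfly has no triangles.
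Our host graph is $H\coloneqq B([n],\mathrm{id})$, with vertex set $V$.

\begin{mdframed}[nobreak=true]
\begin{center}\large $\EoL_n$\end{center}
\begin{itemize}[leftmargin=5mm]
\item \textbf{Input:} Both players know a vertex $s\in V$. Alice holds a set
$E_A$ of edges of $H$, and Bob holds a set $E_B$. In
$G\coloneqq(V,E_A\cup E_B)$, all in-degrees and out-degrees are promised to be
at most $1$, and $s$ has in-degree $0$.
\item \textbf{Output:} The \emph{predecessor} and \emph{successor} of a vertex
are its in-neighbor and out-neighbor in $G$, except that $s$ counts as its own
predecessor. A vertex that has both is \emph{regular}, and a vertex that has
exactly one is a \emph{solution}. The players must agree on a solution.
\end{itemize}
\end{mdframed}

\begin{lemma}\label{lem:eol}
The randomized communication complexity of $\EoL_n$ is $\Omega(2^n)$.
\end{lemma}

To prove this (Section~\ref{sec:eol}), we route a random permutation through
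$H$ and remove one route in public. A common element of the players' sets
removes a second route, and then the input does not reveal which of the sinks
is the public one.

\subsection{Step 2: Reduction to a fixed point problem}

The \emph{cone} $C(\Gamma)$ of a butterfly $\Gamma$ is the set of vectors in
$[0,1]^{V(\Gamma)}$ whose support is a clique: empty, one vertex, or two
adjacent vertices. We write $\|\cdot\|$ for the $\ell_1$ norm, and Lipschitz
constants refer to this norm. No norm is normalized, so all $\ell_p$ norms
agree up to constant factors on vectors with $O(1)$ nonzero entries.

Let $n=n_1+n_2$. Let $\pi_1\colon\F_2^n\to\F_2^n$ keep the first $n_1$ bits and
zero the rest, and let $\pi_2$ keep the last $n_2$ bits and zero the rest. For
a tag set $\Sigma$ of size $\poly(n)$, specified in Section~\ref{sec:split},
put
\[
X\coloneqq C(B(\Sigma,\pi_1)),\qquad Y\coloneqq C(B(\Sigma,\pi_2)).
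\]

\begin{lemma}\label{lem:brouwer}
Given an instance of $\EoL_n$, and without communicating, Alice can construct
an $O(1)$-Lipschitz map $f_A\colon X\times Y\to Y$ and Bob an $O(1)$-Lipschitz
map $f_B\colon X\times Y\to X$ such that the following holds. If both players
know a pair $(x,y)\in X\times Y$ with
\begin{equation}\label{eq:fixed}
\|x-f_B(x,y)\|+\|y-f_A(x,y)\|\le\gamma,
\end{equation}
then they can find a solution using $O(\log n)$ bits. The Lipschitz constants
and $\gamma>0$ are absolute.
\end{lemma}

Think of a point of $C(H)$ as a token on the graph, carrying some mass. Our map
(Section~\ref{sec:brouwer}) moves heavy tokens forward, moves light tokens
backward, and makes tokens of medium mass heavier. If there is almost no mass,
it creates some at $s$. A token can then rest only at the end of a line.

\subsection{Step 3: Reduction to \texorpdfstring{$\epsilon$}{eps}-Nash}

In the game (Section~\ref{sec:game}), Alice plays $x\in X$ and Bob plays
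$y\in Y$. We would like Bob also to announce $f_B(x,y)$ for Alice to imitate,
and vice versa. That would take too many actions, so he announces only a short
hash of it. The cone is not convex, but a suitable imitation loss behaves on it
like a strongly convex function, even after hashing. Consequently $x$ and $y$
are almost deterministic in equilibrium, and they satisfy~\eqref{eq:fixed}.

\section{Communication Complexity of EoL}\label{sec:eol}

Here we prove Lemma~\ref{lem:eol}. Suppose Alice and Bob hold sets
$T_A,T_B\subseteq\{1,\dots,2^n-1\}$. They will test disjointness using a
protocol for $\EoL_n$.

\paragraph{Routing.}
Using public coins, choose independent uniformly random bijections
$\sigma,\tau\colon\{0,\dots,2^n-1\}\to\F_2^n$. Write $\langle p\rangle$ for the
vertex $(0,1,p)$. \emph{Route $i$} is a walk of $n$ edges from
$\langle\sigma(i)\rangle$ to $\langle\tau(i)\rangle$. Its address after $j$
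steps is the first $j$ bits of $\tau(i)$ followed by the last $n-j$ bits of
$\sigma(i)$. It remains to choose the tags of its internal vertices.

Call $(\sigma,\tau)$ \emph{good} if for all $0<j<n$ and all $p$, at most $n$
routes have address $p$ in layer $j$. A route has this address only if
$\sigma(i)$ lies in a prescribed set of size $2^j$ and $\tau(i)$ lies in one of
size $2^{n-j}$. So $n$ given routes all have it with probability at most
$(2^{-n})^n$, and $(\sigma,\tau)$ fails to be good with probability at most
\[
n2^n\binom{2^n}{n}(2^{-n})^n\le\frac{n2^n}{n!}=o(1).
\]
If $(\sigma,\tau)$ is good then, independently for each $(j,p)$, publicly give
the routes through $(j,p)$ uniformly random distinct tags from $[n]$. The
routes now have disjoint interiors, and their union is a collection of
vertex-disjoint cycles.

\paragraph{The reduction.}
If $(\sigma,\tau)$ is not good, answer ``intersecting''. Otherwise let
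$s\coloneqq\langle\tau(0)\rangle$, let $E_A$ consist of the routes
$i\notin T_A\cup\{0\}$, and let $E_B$ consist of the routes
$i\notin T_B\cup\{0\}$. The routes missing from $G$ are exactly those in
$\{0\}\cup(T_A\cap T_B)$, and the promise of $\EoL_n$ holds. Run the protocol,
and answer ``disjoint'' if and only if it returns $\langle\sigma(0)\rangle$.

\paragraph{Correctness.}
If the sets are disjoint, then $\langle\sigma(0)\rangle$ is the only solution
(also when it equals $s$). So we answer ``disjoint'' with probability at least
$2/3-o(1)$.

Now suppose $i\in T_A\cap T_B$. Let $q(\sigma,\tau)$ be the probability of
answering ``disjoint'' given $(\sigma,\tau)$, and let $\sigma'$ be $\sigma$
with its values at $0$ and $i$ exchanged. We claim that
\[
q(\sigma,\tau)+q(\sigma',\tau)\le1.
\]
If one of the two pairs is not good, its term is zero. If both are good, they
give the same distribution of $(s,E_A,E_B)$. Indeed, neither player holds route
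$0$ or route $i$, the other routes keep their addresses, and in both cases the
other routes receive uniformly random distinct tags, independently at each
$(j,p)$. The two terms are then the probabilities of two different outputs,
$\langle\sigma(0)\rangle$ and $\langle\sigma(i)\rangle$, in the same
experiment. This proves the claim.

Since $(\sigma',\tau)$ is distributed like $(\sigma,\tau)$, we answer
``disjoint'' with probability at most $1/2$. A constant number of repetitions
therefore decides disjointness, and Fact~\ref{fact:disj} gives
Lemma~\ref{lem:eol}.\qed

\section{A Sparse Brouwer Function}\label{sec:brouwer}

Here we prove Lemma~\ref{lem:brouwer}. We first define a map $F$ on $C(H)$ that
depends on all of $G$, and then split it between the players.

\subsection{Preliminaries}

\paragraph{Linear extensions.}
Let $\one_v$ be the indicator vector of $v$. A map $g$ between finite sets acts
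linearly on vectors by $g\one_v\coloneqq\one_{g(v)}$, and this action is
$1$-Lipschitz. If $g$ is a homomorphism of butterflies (it sends edges to
edges), then it sends cone to cone.

\paragraph{Retraction.}
For a graph $\Gamma$ and a nonnegative vector $w$ on its vertices, define
\[
\rho_\Gamma(w)_v\coloneqq\min\bigl\{1,\ (w_v-\max\nolimits_u w_u)_+\bigr\},
\]
where $u$ ranges over the vertices other than $v$ that are not adjacent to $v$,
and $r_+\coloneqq\max\{r,0\}$. Two non-adjacent vertices cannot both survive,
so the support of $\rho_\Gamma(w)$ is a clique inside $\supp w$. If $\supp w$
is already a clique, then $\rho_\Gamma$ only truncates the entries at $1$. The
map $\rho_\Gamma$ is $2$-Lipschitz in $\ell_\infty$, and hence $O(1)$-Lipschitz
on vectors with $O(1)$ nonzero entries.

\subsection{Constructing the function}

A \emph{window} is a triple in $V^3$. Let $P,M,S\colon V^3\to V$ return its
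first, middle and last entry. Let $W$ be the graph in which two distinct
windows are adjacent if they have the form $(v_1,v_2,v_3)$ and
$(v_2,v_3,v_4)$. For $m\ge0$ define a linear map $R_m$ by
\[
R_m\coloneqq P\ \text{ for } m\le\tfrac13,\qquad
R_{1/2}\coloneqq M,\qquad
R_m\coloneqq S\ \text{ for } m\ge\tfrac23,
\]
and by linear interpolation on $[\frac13,\frac12]$ and on $[\frac12,\frac23]$.
For a nonnegative vector $\xi$ on windows, put $\xi'\coloneqq\rho_W(\xi)$ and
$m\coloneqq\|\xi'\|$, and define
\begin{equation}\label{eq:phi}
\Phi(\xi)\coloneqq\rho_H(w)\in C(H),\qquad\text{where}\quad
w\coloneqq(1-3m)_+\one_s+3R_m\xi'.
\end{equation}
The map $\Phi$ depends on the instance only through $s$. On vectors with at
most four nonzero entries it is $O(1)$-Lipschitz, because it is built from
bounded $O(1)$-Lipschitz maps by sums, products and composition.

For a regular vertex $v$, let $\omega(v)$ be the window (predecessor of $v$,
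$v$, successor of $v$). Our Brouwer function $F\colon C(H)\to C(H)$ is
\[
F(z)\coloneqq\Phi\Bigl(\sum_{v\text{ regular}}z_v\one_{\omega(v)}\Bigr).
\]

\begin{lemma}\label{lem:gap}
There is an absolute constant $\delta>0$ such that $\|F(z)-z\|\ge\delta$ for
every $z\in C(H)$ whose support contains no solution.
\end{lemma}

\begin{proof}
It is enough to show that $F(z)\ne z$. Indeed, let $Q$ be a clique of $H$ that
contains no solution. On the compact set $[0,1]^Q$, the continuous function
$\|F(z)-z\|$ involves at most seven vertices: those of $Q$, their neighbors in
$G$, and $s$. It is determined by the subgraphs that $G$ and $H$ induce on
these vertices, with $Q$ and $s$ marked. So, up to renaming coordinates, only
finitely many such functions arise over all $n$ and all instances. If none of
them vanishes, we can take $\delta$ to be the least of their minima.

Suppose then that $F(z)=z$ and that $\supp z$ contains no solution. Let
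$\xi',m,w$ be as in~\eqref{eq:phi}. Every vertex in $\supp z\subseteq\supp w$
is $s$ or lies on an edge of $G$. As it is not a solution, it is regular. For
distinct regular $u$ and $v$, the windows $\omega(u)$ and $\omega(v)$ are
adjacent exactly when an edge of $G$ joins $u$ and $v$. Hence
\begin{equation}\label{eq:mass}
m=\|z\|\quad\text{if $\supp z$ is a clique of $G$.}
\end{equation}

\emph{Case $m\ge2/3$.} Here $z\neq0$ and $w=3S\xi'$, so each vertex of
$\supp z$ is the successor of another one. Taking two steps backward gives
three distinct vertices in $\supp z$, which is impossible.

\emph{Case $m\le1/3$.} Here $w=(1-3m)\one_s+3P\xi'$, so each $v\ne s$ in
$\supp z$ has its successor in $\supp z$. That successor is not $s$, so two
steps forward would again give three distinct vertices. Thus
$\supp z\subseteq\{s\}$, and $z=m\one_s$ by~\eqref{eq:mass}. Since $s$ is its
own predecessor, $w=(1-3m)\one_s+3m\one_s=\one_s$. So $F(z)=\one_s\ne z$.

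\emph{Case $1/3<m<2/3$.} Write $\xi'=r\one_{\omega(u)}+r'\one_{\omega(v)}$,
where $v$ is the successor of $u$ and $r+r'=m$; the second term is omitted if
$r'=0$. For some $\mu\in[0,1]$, the map $R_m$ equals $\mu P+(1-\mu)M$ or
$\mu M+(1-\mu)S$. So $w$ places the weights
\[
w_1=3\mu r,\qquad w_2=3(1-\mu)r+3\mu r',\qquad w_3=3(1-\mu)r',
\]
of total $3m$, on three consecutive vertices of $G$. There are two degenerate
situations: the first two vertices may both be $s$, and the third may be absent
when $r'=0$. In those, $\supp w$ is a clique of $G$, and $\rho_H$ only
truncates. Otherwise the outer vertices are two layers apart, so $\rho_H$
subtracts $\min\{w_1,w_3\}$ from both of them and then truncates. By the AM--GM
inequality,
\[
w_2\ge2\sqrt{w_1w_3}\ge2\min\{w_1,w_3\},
\]
so the subtraction removes at most half of the total weight. In all situations
$z=\rho_H(w)$ is supported on a clique of $G$, and
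$\|z\|\ge\min\{1,3m/2\}>m$. This contradicts~\eqref{eq:mass}.
\end{proof}

\subsection{Splitting the function between the players}\label{sec:split}

Alice's \emph{note} $\alpha_v$ at a vertex $v$ lists the incoming and the
outgoing edge of $E_A$ at $v$, if they exist. Each edge is described by the tag
of its other endpoint and one bit saying whether the address changes. So there
are $(2n+1)^2$ possible notes. Bob's note $\beta_v$ describes $E_B$ in the same
way. Let $\Sigma\coloneqq[n]\times\{\text{notes}\}$, and for $v=(j,c,p)\in V$
define
\[
\row(v)\coloneqq\bigl(j,(c,\beta_v),\pi_1p\bigr),\qquad
\col(v)\coloneqq\bigl(j,(c,\alpha_v),\pi_2p\bigr).
\]
These are homomorphisms from $H$ to $B(\Sigma,\pi_1)$ and to
$B(\Sigma,\pi_2)$. Bob knows the first, and Alice knows the second.

The pair $(\row(v),\col(v))$ spells out $v$ and all edges of $G$ at $v$. Hence
there is a partial map $\dec$ from pairs of vertices to windows, depending only
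on $s$, such that
\begin{itemize}[noitemsep]
\item $\dec(\row(v),\col(v))$ equals $\omega(v)$ if $v$ is regular, and is
undefined otherwise;
\item $\dec$ is undefined on pairs from different layers.
\end{itemize}
Both players therefore know the map $\Psi\colon X\times Y\to C(H)$ given by
\[
\Psi(x,y)\coloneqq\Phi\Bigl(\sum_{(u,u')}\min\{x_u,y_{u'}\}\,
\one_{\dec(u,u')}\Bigr),
\]
where the sum is over the domain of $\dec$. At most four terms are nonzero, so
$\Psi$ is $O(1)$-Lipschitz. A point $z\in C(H)$ has at most one nonzero entry
per layer, so the two properties of $\dec$ give $\Psi(\row z,\col z)=F(z)$.

\begin{proof}[Proof of Lemma~\ref{lem:brouwer}]
Take $f_A\coloneqq\col\circ\,\Psi$ and $f_B\coloneqq\row\circ\,\Psi$. Given
$(x,y)$ satisfying~\eqref{eq:fixed}, both players compute
$z\coloneqq\Psi(x,y)$. Then
\[
\|F(z)-z\|=\bigl\|\Psi\bigl(f_B(x,y),f_A(x,y)\bigr)-\Psi(x,y)\bigr\|=O(\gamma).
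\]
For a small enough constant $\gamma$ this is less than $\delta$, so $\supp z$
contains a solution by Lemma~\ref{lem:gap}. The players identify it by
exchanging their notes on the at most two vertices of $\supp z$.
\end{proof}

\section{The Game}\label{sec:game}

We now turn $f_A$ and $f_B$ into a game with at most $2^{n_1+O(\sqrt n)}$
actions for Alice and $2^{n_2+O(\sqrt n)}$ for Bob. Its approximate equilibria
will yield pairs that satisfy~\eqref{eq:fixed}.

\subsection{Preliminaries}

\paragraph{Precision.}
Let $\eta$ be a small constant power of two, to be fixed at the end. Except
when we count actions or bits, the constants in $O(\cdot)$ do not depend on
$\eta$. A \emph{grid point} of a cone is a point whose entries are multiples of
$\eta$. Rounding the entries of $x$ down gives a grid point $\lfloor x\rfloor$
within distance $2\eta$.

\paragraph{Hashing.}
Let $d\coloneqq\lceil\sqrt n\rceil$ and fix a set $K\subseteq\F_{2^d}$ of
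$12d/\eta$ \emph{keys}, which is possible for large $n$. Pad $p\in\F_2^n$ with
zeros and read it as the $d$ coefficients of a polynomial over $\F_{2^d}$ of
degree less than $d$. Let $h_k(p)$ be the value of this polynomial at $k\in K$.
Each $h_k$ is $\F_2$-linear, and a nonzero $p$ has $h_k(p)=0$ for fewer than
$d$ keys.

In $B(\Sigma,\pi_1)$ and in $B(\Sigma,\pi_2)$, vertices in layers $j-1$ and $j$
are adjacent exactly when their addresses differ by $0$ or $e_j$. So hashing
the address, while keeping the layer and the tag, is a homomorphism into
$B(\Sigma,h_k)$. We call it $h_k$ too. It maps $X$ and $Y$ into
$Z_k\coloneqq C(B(\Sigma,h_k))$.

\paragraph{Imitation loss.}
For vectors $x,t$ with entries in $[0,1]$, let
\[
\ell(x,t)\coloneqq\|x-t\|_2^2+2\sum_{v\notin\supp t}x_v.
\]
This function is $4$-Lipschitz in $x$, and $0\le\ell(x,t)\le3\|x-t\|$. The
second term makes up for the non-convexity of the cone, as the next lemma
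shows.

\begin{lemma}\label{lem:mid}
For any $x,x'\in X$ there is an $x''\in X$ such that all but at most $12d$ keys
$k$ satisfy
\[
\ell(h_kx'',t)\le\tfrac12\ell(h_kx,t)+\tfrac12\ell(h_kx',t)
-\tfrac14\|x-x'\|_2^2\qquad\text{for every }t\in Z_k.
\]
The same holds for $Y$.
\end{lemma}

\begin{proof}
The set $Q\coloneqq\supp x\cup\supp x'$ contains at most six pairs of vertices.
For a pair with addresses $p,p'$, consider the vector $p+p'$, and also
$p+p'+e_j$ if the two layers are $j-1$ and $j$. Discard every key that hashes a
nonzero one of these vectors to zero. This discards at most $12d$ keys. For
each remaining key, $h_k$ is injective on $Q$ and keeps non-adjacent vertices
of $Q$ non-adjacent.

Start from $x''=(x+x')/2$, for which the inequality holds with equality by the
parallelogram law. As long as $\supp x''$ contains two non-adjacent vertices,
lower both entries at the same rate until one of them is zero. This process
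does not depend on $k$ or $t$, and it ends in $X$. It never increases
$\ell(h_kx'',t)$. Indeed, $\supp t$ is a clique, so one of the two hashed
vertices lies outside it. The partial derivative of $\ell(\cdot,t)$ at that
vertex is at least $2$, while at the other vertex it is at least $-2$.
\end{proof}

\subsection{Strategies}

Alice's action is a tuple $(x,k_A,t_A,J_A)$, made of
\begin{itemize}[noitemsep]
\item a grid point $x\in X$;
\item a key $k_A\in K$ and a grid point $t_A\in Z_{k_A}$, her \emph{hint} to
Bob;
\item a set $J_A\subseteq K$ of $12d=\eta|K|$ keys, her guess at Bob's key.
\end{itemize}
Bob's action $(y,k_B,t_B,J_B)$ has the same form, with $y\in Y$.

The cone of $B(\Sigma,\varphi)$ has at most $|\im\varphi|\cdot\poly(n)$ grid
points. So Alice has at most
$2^{n_1}\cdot2^d\cdot2^{|K|}\cdot\poly(n)=2^{n_1+O(\sqrt n)}$ actions, and Bob
has at most $2^{n_2+O(\sqrt n)}$.

\subsection{Utilities}

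It is convenient to describe costs, which the players want to minimize. With
$[\,\cdot\,]$ denoting an indicator, let
\begin{align*}
\cost_A&\coloneqq[k_A\in J_B]+[k_B\notin J_A]+\ell(h_{k_B}x,\,t_B)
+\eta\,\|t_A-h_{k_A}f_A(x,y)\|,\\
\cost_B&\coloneqq[k_B\in J_A]+[k_A\notin J_B]+\ell(h_{k_A}y,\,t_A)
+\eta\,\|t_B-h_{k_B}f_B(x,y)\|.
\end{align*}
The four terms ask a player to hide their own key, to find the other key, to
follow the hint they receive, and to give a correct hint. Each player can
compute their cost matrix without communication.

The last term lies in $[0,4\eta]$, and the whole cost lies in $[0,18]$. Put
$\epsilon\coloneqq\eta^2/64$. A player's utility is $1-\cost/32$, rounded down
to a multiple of $\epsilon$. In an $\epsilon$-ANE, therefore, no deviation
lowers a player's expected cost by more than $32\cdot2\epsilon=\eta^2$.

\subsection{Analysis}

\begin{proposition}\label{prop:game}
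Let $(\calA,\calB)$ be an $\epsilon$-ANE. Alice can compute a grid point
$\bar x\in X$ from $\calA$, and Bob a grid point $\bar y\in Y$ from $\calB$,
such that
$\|\bar x-f_B(\bar x,\bar y)\|+\|\bar y-f_A(\bar x,\bar y)\|=O(\eta^{1/4})$.
\end{proposition}

Below, probabilities and expectations are over independent actions drawn from
$\calA$ and $\calB$. Each claim also holds with the players exchanged.

\subsubsection*{The keys are spread out}

\begin{claim}\label{cl:keys}
For every set $J$ of at most $12d$ keys, $\Pr[k_B\in J]\le7\eta$.
\end{claim}

\begin{proof}
Bob could replace $k_B$ by a uniformly random key and $t_B$ by $0$. His first
term would then have expectation $\eta$, his middle terms would not change, and
his last term would grow by at most $4\eta$. Hence
$\Pr[k_B\in J_A]\le5\eta+\eta^2$. Alice could replace $J_A$ by a fixed set
containing $J$, which affects only her second term. Hence
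$\Pr[k_B\in J]\le\Pr[k_B\in J_A]+\eta^2\le7\eta$.
\end{proof}

\subsubsection*{The points are concentrated}

For a fixed $x'\in X$ let $L(x')\coloneqq\E\ell(h_{k_B}x',t_B)$. Let $x^*$
minimize $L$ on the compact set $X$, and define $y^*\in Y$ in the same way.

\begin{claim}\label{cl:conc}
Every $x'\in X$ satisfies
\begin{equation}\label{eq:growth}
\|x'-x^*\|_2^2\le2\bigl(L(x')-L(x^*)\bigr)+O(\eta).
\end{equation}
Moreover, $\E\|x-x^*\|=O(\sqrt\eta)$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:mid} to $x'$ and $x^*$, and average over $(k_B,t_B)$. By
Claim~\ref{cl:keys} the exceptional keys contribute $O(\eta)$, so
\[
L(x^*)\le L(x'')\le\tfrac12L(x')+\tfrac12L(x^*)
-\tfrac14\|x'-x^*\|_2^2+O(\eta).
\]
This rearranges to~\eqref{eq:growth}.

By independence, Alice's third term has expectation $\E L(x)$. She could
replace $x$ by $\lfloor x^*\rfloor$. This would bring that expectation to at
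most $L(x^*)+O(\eta)$, leave her first two terms unchanged, and raise the last
by at most $4\eta$. Hence $\E L(x)-L(x^*)=O(\eta)$, and \eqref{eq:growth} gives
$\E\|x-x^*\|_2^2=O(\eta)$. Since $x-x^*$ has at most four nonzero entries,
Cauchy--Schwarz finishes the proof.
\end{proof}

\subsubsection*{The hints are followed}

\begin{claim}\label{cl:fixed}
$\|x^*-f_B(x^*,y^*)\|=O(\eta^{1/4})$.
\end{claim}

\begin{proof}
Let $x'\coloneqq f_B(x^*,y^*)$. As $f_B$ is $O(1)$-Lipschitz,
Claim~\ref{cl:conc} for both players gives
\[
\E\|h_{k_B}x'-h_{k_B}f_B(x,y)\|\le\E\|x'-f_B(x,y)\|=O(\sqrt\eta).
\]
Bob could replace $t_B$ by $\lfloor h_{k_B}x'\rfloor$, which affects only his
last term. That term has weight $\eta$, so
\[
\E\|t_B-h_{k_B}f_B(x,y)\|\le O(\sqrt\eta)+2\eta+\eta^2/\eta=O(\sqrt\eta).
\]
Together these bounds give $L(x')\le3\E\|h_{k_B}x'-t_B\|=O(\sqrt\eta)$. Now
apply~\eqref{eq:growth} and use $L(x^*)\ge0$.
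\end{proof}

\subsubsection*{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Alice chooses a grid point $\bar x$ that minimizes $\E\|x-\bar x\|$. Comparing
with $\lfloor x^*\rfloor$ and using Claim~\ref{cl:conc}, we see that the
minimum is $O(\sqrt\eta)$. So $\|\bar x-x^*\|=O(\sqrt\eta)$ by the triangle
inequality. Bob chooses $\bar y$ in the same way. The proposition now follows
from Claim~\ref{cl:fixed} for both players, since $f_A$ and $f_B$ are
$O(1)$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta$ so small that the bound in Proposition~\ref{prop:game} is at most
$\gamma$. This fixes $\epsilon$, independently of $a$ and $b$. Let
\[
n_1\coloneqq\bigl\lfloor a\log_2N-\kappa\sqrt{\log_2N}\bigr\rfloor,\qquad
n_2\coloneqq\bigl\lfloor b\log_2N-\kappa\sqrt{\log_2N}\bigr\rfloor.
\]
For a large enough constant $\kappa=\kappa(a,b)$ and all large $N$, our game
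has at most $N^a$ rows and $N^b$ columns. Duplicate actions to reach these
dimensions exactly. Merging the duplicates turns an $\epsilon$-ANE of the
padded game into one of the original game.

A protocol that finds an $\epsilon$-ANE now solves $\EoL_n$ with $O(n)$ extra
bits: the players run it on this game, exchange $\bar x$ and $\bar y$, and
apply Lemma~\ref{lem:brouwer}. By Lemma~\ref{lem:eol}, the protocol
communicates $\Omega(2^{n_1+n_2})=N^{a+b}/2^{O(\sqrt{\log N})}$ bits.
\end{proof}

\end{document}
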